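\documentclass[10pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hQ}{\widehat{Q}}

\title[Classification of quasi-stationary distributions]{Uniqueness and classification of quasi-stationary distributions for branching processes with structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subcritical branching process has a continuum of quasi-stationary distributions (QSDs). Groisman, Rolla and Terra showed that only one is left when the process records its genealogy, under a $Z\log Z$ condition, and likewise for the binary nearest-neighbor branching random walk on $\mathbb{Z}^d$ modulo translations. We remove the moment condition. We also treat all subcritical branching random walks on countable groups and transitive graphs, for which uniqueness holds exactly when the descendants of a particle can reach infinitely many sites. Both results come from a classification of all QSDs of a subcritical branching process that carries an arbitrary locally inherited structure. For a natural class of structures, uniqueness reduces to a test on two spines, and we show that this test is valid precisely under the $Z\log Z$ condition.
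\end{abstract}

\maketitle

\section{Introduction}

A population that is bound to die out may still look stationary for as long as it lasts. Consider a continuous-time Markov chain $(\xi_t)_{t\ge0}$ on a countable set $\Lambda_0=\Lambda\cup\{\emptyset\}$ that ends a.s.\ in the trap $\emptyset$. Write $\PP^\mu$ for its law when $\xi_0\sim\mu$, and $P_t$ for its sub-Markovian kernel on $\Lambda$. A probability measure $\nu$ on $\Lambda$ is a \emph{quasi-stationary distribution} (QSD) when $\PP^\nu(\xi_t\in\cdot\mid\xi_t\ne\emptyset)=\nu$ for every $t$. Equivalently~\cite{MV12},
\[
\nu P_t=e^{-\theta t}\nu,\qquad t\ge0,
\]
for some $\theta>0$, which we call the \emph{rate} of $\nu$.

The classical example is the branching process in which each individual, at rate $1$, is replaced by a number of children distributed as $Z$. Throughout the paper,
\[
p_k:=\PP(Z=k),\qquad m:=\EE[Z]\in(0,1),\qquad \alpha:=1-m .
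\]
Conditioned on survival, this process converges in law. This is due to Yaglom~\cite{Yag47}, and to~\cite{HSV67,Jof67} without extra moments. The limit has rate $\alpha$, and there is exactly one QSD of each rate in $(0,\alpha]$, see~\cite{SVJ66,Mai18}. A continuum of QSDs also appears for branching Markov processes and superprocesses whose motion is sufficiently ergodic~\cite{AH83,HY24,LRSS21}.

Geometry can change this picture. The subcritical contact process on $\mathbb{Z}^d$ modulo translations has only one QSD~\cite{AGR20}, although it does not come down from infinity and general criteria such as~\cite{CV16} do not apply. Groisman, Rolla and Terra~\cite{GRT} asked whether extra structure can force uniqueness without any interaction, and gave two examples. One is the branching process with genealogy, under the \emph{$Z\log Z$ condition} $\EE[Z\log^+Z]<\infty$. The other is the branching random walk on $\mathbb{Z}^d$ modulo translations, with nearest-neighbor steps and $Z\in\{0,2\}$. Their proofs rest on positive recurrence of the branching process conditioned to survive forever. This property is equivalent to the $Z\log Z$ condition, and without it the conditioned process can even be transient~\cite[Section~3.1]{Mai18}.

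In this paper we determine which structures force uniqueness, assuming only $0<m<1$. (If $p_0>0$ and $1\le m<\infty$, the survival probability does not decay exponentially and there is no QSD.) We begin with the two models above.

\bigskip

The state of the \emph{branching process with genealogy} (BPG) is a finite rooted tree, up to isomorphism. Its leaves are the living individuals and its root is their most recent common ancestor. At rate $1$, each leaf dies and has its children attached to it. The tree is then cut down to the paths that join the living individuals to their most recent common ancestor, which becomes the root.

\begin{theorem}\label{thm_BPG}
For every offspring distribution with $0<\EE[Z]<1$, the branching process with genealogy has exactly one QSD.
\end{theorem}

For the second model, let a group $G$ act transitively on a countable set $\cX$, in such a way that the stabilizers $G_y$ have finite orbits. Examples are a countable group acting on itself, and any transitive group of automorphisms of a connected locally finite graph. In a \emph{branching random walk} (BRW), a particle at $y$ is replaced at rate $1$ by particles at random sites $(Y_1,\dots,Y_Z)$. The law of this vector is arbitrary, except that each $g\in G$ carries the law at $y$ to the law at $gy$. The BRW \emph{modulo $G$} records the $G$-orbit of the configuration. Fix $o\in\cX$, and let $C(y)\ni y$ be the set of sites that the descendants of a particle at $y$ can reach.

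\begin{theorem}\label{thm_BRW}
Consider a branching random walk modulo $G$ with $0<\EE[Z]<1$. If $C(o)$ is infinite, it has exactly one QSD. If $C(o)$ is finite, it has a QSD of every rate in $(0,\alpha]$.
\end{theorem}

On $\mathbb{Z}^d$ modulo translations, uniqueness thus holds as soon as a child can be born away from its parent. Up to a linear time change, the model of~\cite{GRT} is the case where $Z\in\{0,2\}$, $Y_1=y$ and $Y_2$ is a uniform neighbor of $y$.

\bigskip

We now describe the general setting. For each finite set $V$ of individuals, we are given a countable set $\cS(V)$ of \emph{structures} on $V$, with a single structure on the empty set. Structures can be relabeled and restricted: each injection $\iota:U\to V$ induces a map $\iota^*:\cS(V)\to\cS(U)$, with $\mathrm{id}^*=\mathrm{id}$ and $(\iota_1\iota_2)^*=\iota_2^*\iota_1^*$. For $x\in\cS(V)$ and $U\subseteq V$ we write $x|_U$ for the restriction, and $|x|:=|V|$. Let $[n]:=\{1,\dots,n\}$ and $\cS_n:=\cS([n])$, and let $\Lambda$ be the set of non-empty structures up to relabeling. By labeling uniformly at random, we identify measures on the elements of $\Lambda$ of size $n$ with exchangeable measures on $\cS_n$.

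In a \emph{structured branching process}, each individual $v$ is replaced by $k$ children $v1,\dots,vk$ at rate $p_k$. The structure $x$ then turns into a random structure $x^{v,k}$ on the new population. We require that the law of $x^{v,k}$ be compatible with relabelings of $V$, and that inheritance be local. By this we mean that, for $U\subseteq V\setminus\{v\}$,
\begin{equation}\label{eq_local}
x^{v,k}|_U=x|_U
\qquad\text{and}\qquad
x^{v,k}|_{U\cup\{v1,\dots,vk\}}\overset{d}{=}(x|_{U\cup\{v\}})^{v,k}.
\end{equation}
This defines a Markov chain $(\xi_t)_{t\ge0}$ on $\Lambda_0$ whose size is the usual branching process.

Let $q_s$ be the probability that one individual has living descendants after time $s$, so that $e^{-s}\le q_s\le e^{-\alpha s}$. The chain of \emph{$n$ lineages} lives on $\cS_n$. Its parameter $s$ is the time left until the present, and it runs downwards. Each of the $n$ individuals, at rate
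\begin{equation}\label{eq_lineage}
kp_k(1-q_s)^{k-1},\qquad k\ge1,
\end{equation}
has $k$ children and is replaced by a uniformly chosen one of them, the others being discarded. For $t\ge s$, let $Q^n_{t,s}$ be the transition kernel from parameter $t$ to parameter $s$. The time-homogeneous chain with rates $kp_k$ in place of~\eqref{eq_lineage} is the chain of \emph{$n$ spines}.

An \emph{entrance law} for Markov kernels $(B_{t,s})_{t\ge s\ge0}$ is a family $(\gamma_s)_{s\ge0}$ of probability measures with $\gamma_tB_{t,s}=\gamma_s$. Let $\cE_n$ be the set of exchangeable entrance laws for $Q^n$. Let $\cE_\infty$ be the set of sequences $(\gamma^n)_{n\ge1}$, with $\gamma^n\in\cE_n$, that are \emph{consistent}, meaning that $\gamma^{n+1}_s|_{[n]}=\gamma^n_s$ for all $n$ and $s$. Our main result lists all QSDs in terms of these sets.

\begin{theorem}\label{thm_class}
Consider a structured branching process with $0<\EE[Z]<1$. Every QSD has rate in $(0,\alpha]$. The QSDs of rate $\alpha$ are in affine bijection with $\cE_1$. For each $\theta\in(0,\alpha)$, the QSDs of rate $\theta$ are in affine bijection with $\cE_\infty$.

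In particular, there is exactly one QSD if and only if $\cE_1$ is a singleton and $\cE_\infty$ is empty.
\end{theorem}

The bijections are explicit, see~\eqref{eq_formula}. The idea is to follow the ancestors of a quasi-stationary population into the remote past. Their number eventually stops changing, and from then on they move as lineages. Quasi-stationarity becomes an invariance of these remote ancestors under independent deletion. This invariance leaves two options: either there is only one remote ancestor, or every number of them occurs, with consistent laws.

Here is how we use Theorem~\ref{thm_class} to prove uniqueness. Suppose that
\begin{equation}\label{eq_scatter}
|\cS_1|=1\qquad\text{and}\qquad\lim_{t\to\infty}\sup_{x\in\cS_2}Q^2_{t,0}(x,x')=0\quad\text{for every }x'\in\cS_2 .
\end{equation}
Then $\cE_1$ is a singleton. Any $\gamma\in\cE_2$ would satisfy $\gamma_0(x')=\gamma_tQ^2_{t,0}(x')\to0$ for every $x'$, so $\cE_2$ and $\cE_\infty$ are empty. Hence \emph{\eqref{eq_scatter} implies that there is exactly one QSD}.

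\bigskip

It is natural to ask whether two individuals always decide the matter, and whether lineages can be replaced by spines. For a structure $x$ and distinct individuals $i,j$, let $x_{ij}\in\cS_2$ be the structure induced on the ordered pair $(i,j)$. Call the process \emph{regular} if $|\cS_1|=1$, the chain is irreducible on $\Lambda$, and, for each $n$ and each finite $F\subseteq\cS_2$, only finitely many $x\in\cS_n$ have all their pairs $x_{ij}$ in $F$. The next theorem identifies the role of the $Z\log Z$ condition.

\begin{theorem}\label{thm_spines}
Let $0<\EE[Z]<1$.
\begin{enumerate}
\item[(a)] Under the $Z\log Z$ condition, $\gamma\mapsto\lim_{s\to\infty}\gamma_s$ is a bijection from $\cE_n$ onto the exchangeable stationary distributions of $n$ spines. It identifies $\cE_\infty$ with the consistent sequences of such distributions.
\item[(b)] Under the $Z\log Z$ condition, a regular process has exactly one QSD if and only if the chain of two spines has no stationary distribution.
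\item[(c)] For every $Z$ that violates the $Z\log Z$ condition, there is a regular process with QSDs of every rate in $(0,\alpha]$ whose chain of two spines has no stationary distribution.
\end{enumerate}
\end{theorem}

Finally, the QSDs of Theorems~\ref{thm_BPG} and~\ref{thm_BRW} of rate $\alpha$ are Yaglom limits, and we can say which initial laws they attract. We write $\|\mu\|:=\sup_A|\mu(A)|$, and all limits of measures in this paper are in this norm.

\begin{prop}\label{prop_Yaglom}
Consider a structured branching process with $0<\EE[Z]<1$ and $|\cS_1|=1$, and let $\nu$ be its QSD of rate $\alpha$. Let $\mu$ be a probability measure on $\Lambda$, and $N$ the population size under $\mu$. Then $\PP^\mu(\xi_t\in\cdot\mid\xi_t\ne\emptyset)\to\nu$ if and only if
\begin{equation}\label{eq_domain}
\lim_{r\to\infty}\frac{r\,\PP(N>r)}{\EE[N\wedge r]}=0 .
\end{equation}
In particular, convergence holds whenever $\EE[N]<\infty$.
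\end{prop}

Several of our tools are classical. Reduced processes, and the fact that a surviving subcritical population has a recent common ancestor, go back to~\cite{FP74,FS77,Zub75}; see also~\cite{LP13}. Hong and Yao~\cite{HY24} use reduced processes to obtain Yaglom limits of branching Markov chains. Spines are as in~\cite{LPP95}. The idea of thinning a QSD with probability $q_t$ is taken from Maillard~\cite{Mai18}, and the idea that uniqueness comes from distinct families drifting apart is from~\cite{AGR20,GRT}. For the plain branching process, domains of attraction were studied in~\cite{RV68}.

Sections~\ref{section_BPG}, \ref{section_BRW} and~\ref{section_spines} derive Theorems~\ref{thm_BPG}, \ref{thm_BRW} and~\ref{thm_spines} from Theorem~\ref{thm_class}. Section~\ref{section_reduced} contains the proofs of Theorem~\ref{thm_class} and Proposition~\ref{prop_Yaglom}.

\section{Uniqueness for the branching process with genealogy}\label{section_BPG}

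Let $f$ be the generating function of $Z$. By~\eqref{eq_lineage}, the total event rate of one lineage is $f'(1-q_s)$, which increases to $m$ as $s\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm_BPG}]
Let $\cS(V)$ be the set of finite rooted trees whose leaves are labeled bijectively by $V$ and whose root is the most recent common ancestor of the leaves, up to label-preserving isomorphism. Let $x|_U$ be the union of the paths from the most recent common ancestor of $U$ to the leaves in $U$. A reproduction of $v$ does not alter these paths when $v\notin U$, and it commutes with restriction to a set containing $v$. So~\eqref{eq_local} holds, and the BPG is a structured branching process with $|\cS_1|=1$.

An element of $\cS_2$ consists of two paths leaving the root. Each event of the chain of two lineages makes one of them longer by one edge. The number $K_t$ of events between parameters $t$ and $0$ is Poisson with mean $2\int_0^tf'(1-q_s)\,ds$, which tends to infinity because $m>0$. Hence, if $x'$ has $\ell$ edges,
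\[
\sup_xQ^2_{t,0}(x,x')\le\PP(K_t\le\ell)\longrightarrow0 .
\]
This is~\eqref{eq_scatter}.
\end{proof}

Nothing changes if the state space also includes trees whose root has exactly one child, as it formally does in~\cite{GRT}. Such a tree can only be entered from a smaller tree of the same kind. If a QSD of rate $\theta$ charged these trees, a smallest charged one, with $n$ leaves say, would give $e^{-\theta t}=e^{-nt}$. This is impossible, since absorption occurs at rate at most $p_0<1$.

On the other hand, suppose that we suppress all vertices with exactly one child, and keep only the shape of the genealogy. Then lineages do not move at all. The binary comb with $n$ uniformly labeled leaves is consistent in $n$, so $\cE_\infty\ne\emptyset$ and there are QSDs of every rate in $(0,\alpha]$. Uniqueness for the BPG therefore depends on recording the number of generations between individuals.

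\section{Branching random walks on groups and transitive graphs}\label{section_BRW}

In this section $\cS(V)$ is the set of $G$-orbits in $\cX^V$, and restriction forgets coordinates. Condition~\eqref{eq_local} holds because the law of the children's positions depends only on the position of their parent, in a $G$-equivariant way. By transitivity, $|\cS_1|=1$.

The chain of $n$ lineages is the orbit of $n$ independent \emph{walkers} on $\cX$. At parameter $s$, a walker jumps from $y$ to $z$ at rate
\[
\EE_y\Big[\sum_{j=1}^Z(1-q_s)^{Z-1}1_{\{Y_j=z\}}\Big],
\]
where $\EE_y$ refers to the offspring of a particle at $y$. Let $\Pi_{t,s}$ be the kernel of one walker. It is $G$-invariant, so
\[
\kappa_t:=\max_z\Pi_{t,0}(o,z)=\max_{y,z}\Pi_{t,0}(y,z).
\]

\begin{lemma}\label{lemma_spread}
If $C(o)$ is infinite, then $\kappa_t\to0$ as $t\to\infty$.
\end{lemma}

We first use the lemma and then prove it.

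\begin{proof}[Proof of Theorem~\ref{thm_BRW}]
Suppose that $C(o)$ is infinite, and let $x'\in\cS_2$ be the orbit of $(y,z)$. Given the final position of the first walker, exactly $|G_yz|$ positions of the second one produce a pair in $x'$. Thus $Q^2_{t,0}(x,x')\le|G_yz|\,\kappa_t$ for all $x$, and~\eqref{eq_scatter} follows from Lemma~\ref{lemma_spread}.

Suppose now that $C:=C(o)$ is finite. For $z\in C$, the set $C(z)$ is contained in $C$ and has the same cardinality, so $C(z)=C$. Hence every $g$ with $go\in C$ preserves $C$, and the setwise stabilizer of $C$ is transitive on $C$. The restriction of $\Pi_{t,s}$ to $C$ is therefore a stochastic matrix with equal column sums, and it preserves the uniform distribution. Placing $n$ particles independently and uniformly on $C$, for every $n$ and $s$, defines an element of $\cE_\infty$. Theorem~\ref{thm_class} now gives QSDs of all rates in $(0,\alpha]$.
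\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_spread}]
Since $\Pi_{t,0}=\Pi_{t,s}\Pi_{s,0}$, the function $\kappa_t$ is non-increasing. Let $\kappa$ be its limit, and choose $z_t$ with $\Pi_{t+1,0}(o,z_t)=\kappa_{t+1}$. Then
\[
\sum_y\Pi_{t+1,t}(o,y)\big(\kappa_t-\Pi_{t,0}(y,z_t)\big)=\kappa_t-\kappa_{t+1}\longrightarrow0,
\]
and all terms are non-negative. As $s\to\infty$ the jump rates increase to those of a spine, whose total rate is at most $m$. So $\liminf_t\Pi_{t+1,t}(o,y)>0$ for $y\in C(o)$, and
\begin{equation}\label{eq_flat}
\Pi_{t,0}(y,z_t)\longrightarrow\kappa\qquad\text{for every }y\in C(o).
\end{equation}

We use the modular function $\Delta(y,z):=|G_zy|/|G_yz|$, cf.~\cite[Chapter~8]{LyP16}. It is $G$-invariant, and $\Delta(y,z)=[G_z:H]/[G_y:H]$ for any subgroup $H$ of finite index in $G_y\cap G_z$. Taking $H=G_y\cap G_z\cap G_w$ gives $\Delta(y,z)\Delta(z,w)=\Delta(y,w)$.

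Assume first that $\Delta(y,z)=1$ whenever $z\in C(y)$. The orbit of $(y,z)$ has $|G_yz|$ entries in each row of $\cX\times\cX$ and $|G_zy|$ entries in each column, and $\Pi_{t,0}$ is constant on it. So the columns of $\Pi_{t,0}$, like its rows, sum to $1$. As $C(o)$ is infinite, \eqref{eq_flat} forces $\kappa=0$.

In the remaining case, $\Delta(y,Y_j)\ne1$ for some $j$ with positive probability. We have $\Delta(o,Y_j)=\Delta(o,y)\Delta(y,Y_j)$, and the law of $(\Delta(y,Y_j))_{j\le Z}$ does not depend on $y$. Thus $y\mapsto\Delta(o,y)$ maps our BRW to a BRW on the multiplicative group of positive rationals, acting on itself. The latter reaches infinitely many sites and has trivial stabilizers, so the first case applies to it. The largest atom of a law cannot decrease under a map, hence $\kappa=0$ again.
\end{proof}

\section{Spines and the \texorpdfstring{$Z\log Z$}{Z log Z} condition}\label{section_spines}

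We start with two estimates and a lemma. They do not rely on Theorem~\ref{thm_class}, and will also be used in its proof.

Let $(\hQ^n_t)_{t\ge0}$ be the semigroup of $n$ spines. A spine can be built from a lineage by adding events at rate $\varepsilon_s:=m-f'(1-q_s)$, which decreases to $0$. Therefore
\begin{equation}\label{eq_coupling}
\|Q^n_{t,s}(x,\cdot)-\hQ^n_{t-s}(x,\cdot)\|\le n\int_s^t\varepsilon_r\,dr .
\end{equation}
Moreover, $\hQ^n_\ell$ applies a fixed Markov kernel a Poisson number of times, with mean $nm\ell$. So, for fixed $u\ge0$,
\begin{equation}\label{eq_Poisson}
\sup_x\|\hQ^n_{\ell+u}(x,\cdot)-\hQ^n_\ell(x,\cdot)\|\le\|\mathrm{Poi}(nm(\ell+u))-\mathrm{Poi}(nm\ell)\|\xrightarrow[\ell\to\infty]{}0 .
\end{equation}

Call two families $(\mu_s)$ and $(\mu'_s)$ \emph{asymptotic} if $\|\mu_s-\mu'_s\|\to0$ as $s\to\infty$.

\begin{lemma}\label{lemma_transfer}
Let $(B_{t,s})$ be Markov kernels with $B_{t,r}B_{r,s}=B_{t,s}$, and let $(\mu_s)$ be probability measures such that $\sup_{t\ge s}\|\mu_tB_{t,s}-\mu_s\|\to0$ as $s\to\infty$. Then exactly one entrance law for $B$ is asymptotic to $(\mu_s)$. It is given by $\mu'_s=\lim_{t\to\infty}\mu_tB_{t,s}$.
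\end{lemma}

\begin{proof}
For $t\ge r\ge s$ we have $\|\mu_tB_{t,s}-\mu_rB_{r,s}\|\le\|\mu_tB_{t,r}-\mu_r\|$, so the limit exists. It is an entrance law, and it is asymptotic to $(\mu_s)$ by assumption. The distance between two entrance laws is non-decreasing in $s$, which gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_spines}(a)]
Since $\varepsilon_s\le\sum_kkp_k\min\{1,ke^{-\alpha s}\}$,
\[
\int_0^\infty\varepsilon_s\,ds\le\frac1\alpha\sum_{k\ge1}kp_k(1+\log k)<\infty .
\]
By~\eqref{eq_coupling} and Lemma~\ref{lemma_transfer}, each entrance law for $Q^n_{t,s}$ is asymptotic to exactly one entrance law for $\hQ^n_{t-s}$, and conversely. An entrance law $(\sigma_s)$ of the second kind satisfies $\sigma_s=\sigma_{s+u+\ell}\hQ^n_{\ell+u}$ and $\sigma_{s+u}=\sigma_{s+u+\ell}\hQ^n_\ell$ for every $\ell$. By~\eqref{eq_Poisson} it is constant, that is, it is a stationary distribution $\sigma$. The correspondence is given by $\sigma=\lim_s\gamma_s$ and $\gamma_s=\lim_t\sigma Q^n_{t,s}$. Both formulas preserve exchangeability and, by~\eqref{eq_local}, consistency.
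\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_spines}(b)]
Here $\cE_1$ is a singleton. If two spines have no stationary distribution, then $\cE_\infty=\emptyset$ by~(a), and Theorem~\ref{thm_class} gives exactly one QSD. Otherwise, the chain of two spines has a closed positive recurrent class $C\subseteq\cS_2$, with stationary distribution $\sigma$. We must show that $\cE_\infty\ne\emptyset$.

We claim that for every $n$ there is $x^{(n)}\in\cS_n$ with $x^{(n)}_{ij}\in C$ for all $i<j$. This is trivial for $n=1$. Given $x^{(n)}$, irreducibility provides a finite sequence of reproductions that turns a single individual into a copy of $x^{(n)}$ with positive probability. Start from a pair in $C$ and apply this sequence to the second individual and its descendants, leaving the first individual idle. By~\eqref{eq_local}, with positive probability these descendants carry a copy of $x^{(n)}$. Again by~\eqref{eq_local}, the pair formed by the first individual and any one of these descendants has a.s.\ made only moves available to two spines, so it lies in $C$. This produces $x^{(n+1)}$ and proves the claim.

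For $N\ge2$, relabel $x^{(N)}$ uniformly at random and run $N$ spines from it for time $t$. As $t\to\infty$, the law of the pair $(1,2)$ tends to the symmetrization $\bar\sigma$ of $\sigma$. Choose $t_N\ge N$ at which this law is within $1/N$ of $\bar\sigma$. For $n\le N$, let $\sigma^{n,N}$ be the law of the restriction to $[n]$ at time $t_N$.

The pair marginals converge as $N\to\infty$, so by regularity $(\sigma^{n,N})_N$ is tight for each $n$. Along a diagonal subsequence, $\sigma^{n,N}\to\sigma^n$ for all $n$. The limits are exchangeable and consistent. Each $\sigma^{n,N}$ has the form $\mu\hQ^n_{t_N}$, so $\sigma^n$ is stationary by~\eqref{eq_Poisson}. By~(a), $\cE_\infty\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_spines}(c)]
The example is built on the random exchange recursion of~\cite{HN76}. Let $h(k):=\lfloor\frac m2\log k\rfloor$. A structure assigns a non-negative integer $d(v,w)$ to each unordered pair of distinct individuals. When $v$ has $k$ children, we set
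\[
d(vi,vj):=0,\qquad d(vi,w):=\max\{d(v,w)-1,\,h(k)\}
\]
for every other individual $w$, and leave the remaining values unchanged. We keep only the structures that can be reached from a single individual. They are closed under restriction because $p_0>0$. The resulting process satisfies~\eqref{eq_local}, is regular, and has states of every size.

For two spines, $d$ jumps at rate $2m$ to $\max\{d-1,h(\widehat Z)\}$, where $\PP(\widehat Z=k)=kp_k/m$. A stationary distribution function $F$ would satisfy $F(j)=F(j+1)\PP(h(\widehat Z)\le j)$, and thus
\[
F(j)\le\prod_{i\ge j}\PP(h(\widehat Z)\le i)=0\qquad\text{for all }j\ge0,
\]
because $\EE[h(\widehat Z)]=\infty$. So there is no stationary distribution.

Now drive each lineage by an independent Poisson process of marks $(r,k)$ with intensity $kp_k(1-q_r)^{k-1}dr$. Fix $s$ and two lineages $i,j$, and let $K(r)$ be the number of their marks with parameter in $(s,r)$. If we start at parameter $t$ with $d(i,j)=d_0$, the value at parameter $s$ is the largest of the numbers
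\begin{equation}\label{eq_exchange}
d_0-K(t)\qquad\text{and}\qquad h(k)-K(r),
\end{equation}
where $(r,k)$ runs over the marks of $i$ and $j$ with $s<r<t$. Since $q_r\ge e^{-r}$, the expected number of marks of a lineage with $k>1+e^{2r}$ is at most $m\int_0^\infty\exp(-e^r)\,dr<\infty$. So, almost surely, $h(k)\le mr+1$ for all but finitely many marks. Also $K(r)/r\to2m$. It follows that the maximum in~\eqref{eq_exchange} is eventually constant in $t$, with a value that does not depend on $d_0$.

Hence $\gamma^n_s:=\lim_tQ^n_{t,s}(x,\cdot)$ exists and does not depend on $x\in\cS_n$. It is an entrance law, and its independence of $x$ makes it exchangeable and consistent in $n$. So $\cE_\infty\ne\emptyset$, and Theorem~\ref{thm_class} applies.
\end{proof}

\section{Thinning, reduced processes and the Yaglom limit}\label{section_reduced}

In this section we prove Theorem~\ref{thm_class} and Proposition~\ref{prop_Yaglom}. Let $\psi(q):=f(1-q)-1+q$. This function is convex, with $\psi(0)=0$, $\psi'(0)=\alpha$ and $\psi(1)=p_0$. The backward equation of the branching process reads $q_s'=-\psi(q_s)$. Therefore $a_s:=\psi(q_s)/q_s=-q_s'/q_s$ is non-increasing, with $a_0=p_0$ and limit $\alpha$. In particular,
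\begin{equation}\label{eq_ratio}
\lim_{t\to\infty}q_{t+u}/q_t=e^{-\alpha u}.
\end{equation}

For $\rho\in(0,1]$, let $T_\rho$ be the sub-Markovian kernel on $\Lambda$ that keeps each individual independently with probability $\rho$, the empty outcome being discarded. Note that $T_\rho T_{\rho'}=T_{\rho\rho'}$. Let $Q_{t,s}$ be the kernel on $\Lambda$ that acts as $Q^n_{t,s}$ on states of size $n$. By~\eqref{eq_local}, any subset of the lineages is again a chain of lineages, so
\begin{equation}\label{eq_QT}
Q_{t,s}T_\rho=T_\rho Q_{t,s}.
\end{equation}

The \emph{reduced process} is a chain on $\Lambda$ whose parameter $s$ also runs downwards. For each $k$ and each non-empty $J\subseteq[k]$, each individual $v$ has $k$ children and keeps those indexed by $J$ at rate
\[
p_k\,q_s^{|J|-1}(1-q_s)^{k-|J|}.
\]
We denote the outcome by $x^{v,k,J}$. An individual produces retained children at mean rate $m$, so there is no explosion. Let $R_{t,s}$ be the transition kernels of this chain.

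The events with $|J|=1$ are those of the lineages. The other events increase the size, and their total rate per individual is
\[
\frac{1-f(1-q_s)}{q_s}-f'(1-q_s)=\psi'(q_s)-\frac{\psi(q_s)}{q_s}=-\frac{a_s'}{a_s}.
\]
Consequently,
\begin{equation}\label{eq_RQ}
R_{t,s}(x,x')=(a_t/a_s)^{|x|}\,Q_{t,s}(x,x')\qquad\text{whenever }|x'|=|x|.
\end{equation}
Since $a_t/a_s\ge\alpha/a_s\to1$ as $s\to\infty$, the reduced process is close to the lineages in the remote past, for every offspring distribution.

\begin{lemma}\label{lemma_intertwine}
For $t\ge s\ge0$ and $u\ge0$,
\begin{align}
P_{t-s}T_{q_s}&=T_{q_t}R_{t,s},\label{eq_PT}\\
R_{t,0}T_{q_u}&=T_{q_{t+u}/q_t}R_{t+u,u}.\label{eq_RT}
\end{align}
In particular, $P_t=T_{q_t}R_{t,0}$.
\end{lemma}

\begin{proof}
Let $L$ be the generator of $(\xi_t)$, and $A_t$ that of the reduced process at parameter $t$. Let $\varphi$ be a bounded function on $\Lambda_0$ with $\varphi(\emptyset)=0$. Fix $x\in\cS(V)$ and put $q=q_t$. For $v\in V$ and $U\subseteq V\setminus\{v\}$, write
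\begin{gather*}
w:=q^{|U|}(1-q)^{|V|-1-|U|},\qquad\varphi_0:=\varphi(x|_U),\qquad\varphi_1:=\varphi(x|_{U\cup\{v\}}),\\
\Phi:=\sum_kp_k\sum_{\emptyset\ne J\subseteq[k]}q^{|J|}(1-q)^{k-|J|}\,\EE\big[\varphi\big((x|_{U\cup\{v\}})^{v,k,J}\big)\big].
\end{gather*}
Decomposing according to the set $U$ of retained individuals other than $v$ and its children, and using~\eqref{eq_local} in the first line, we get
\begin{align*}
LT_q\varphi(x)&=\sum_{v,U}w\,\big[\Phi+f(1-q)\varphi_0-q\varphi_1-(1-q)\varphi_0\big],\\
T_qA_t\varphi(x)&=\sum_{v,U}w\,\big[\Phi-(1-f(1-q))\varphi_1\big],\\
\partial_qT_q\varphi(x)&=\sum_{v,U}w\,[\varphi_1-\varphi_0].
\end{align*}
The first line minus the second is $-\psi(q)$ times the third. That is,
\[
LT_{q_t}=T_{q_t}A_t+\partial_tT_{q_t}.
\]
The rates of the reduced process, and their sums, are continuous in $t$, so the backward equation $\partial_tR_{t,s}\varphi=A_tR_{t,s}\varphi$ holds. Thus $g_t:=T_{q_t}R_{t,s}\varphi$ is bounded and solves $\partial_tg_t=Lg_t$ for $t\ge s$, with $g_s=T_{q_s}\varphi$. For a non-explosive chain, bounded solutions of the backward equation are determined by their initial value~\cite[Chapter~2]{And91}. This proves~\eqref{eq_PT}.

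By~\eqref{eq_PT}, both sides of~\eqref{eq_RT} become $P_tT_{q_u}$ when multiplied on the left by $T_{q_t}$. This proves~\eqref{eq_RT}, because $T_{q_t}\varphi=0$ implies $\varphi=0$, by induction on the size.
\end{proof}

\begin{lemma}\label{lemma_entrance}
Each entrance law for $R$ is asymptotic to exactly one entrance law for $Q$, and conversely. Moreover, every entrance law $(M_s)$ for $Q$ satisfies
\begin{equation}\label{eq_shift}
\lim_{t\to\infty}\|M_{t+u}-M_t\|=0\qquad\text{for all }u\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\mu_s)$ be an entrance law for $R$ or for $Q$. Neither chain decreases the size, so the size under $\mu_t$ is stochastically dominated by the size under $\mu_0$. By~\eqref{eq_RQ},
\[
\sup_{t\ge s}\|\mu_tR_{t,s}-\mu_tQ_{t,s}\|\le\sum_x\mu_0(x)\big(1-(\alpha/a_s)^{|x|}\big)\xrightarrow[s\to\infty]{}0 .
\]
The first assertion now follows from Lemma~\ref{lemma_transfer}.

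The law of the size under $M_s$ does not depend on $s$. So, by dominated convergence, it is enough to prove~\eqref{eq_shift} when the size is a constant $n$. With $r=t+u+\ell$, we have $M_t=M_rQ_{r,t}$ and $M_{t+u}=M_rQ_{r,t+u}$. By~\eqref{eq_coupling},
\[
\|M_{t+u}-M_t\|\le2n(\ell+u)\varepsilon_t+\sup_x\|\hQ^n_{\ell+u}(x,\cdot)-\hQ^n_\ell(x,\cdot)\| .
\]
Let $t\to\infty$ and then $\ell\to\infty$, using~\eqref{eq_Poisson}.
\end{proof}

For $\beta\in(0,1]$, define the Sibuya weights $c_n(\beta)$ by $\sum_{n\ge1}c_n(\beta)z^n=1-(1-z)^\beta$. They sum to $1$ and satisfy $(n+1)c_{n+1}=(n-\beta)c_n$. They are all positive if $\beta<1$, whereas $c_1(1)=1$.

\begin{lemma}\label{lemma_Sibuya}
Let $M$ be a probability measure on $\Lambda$ and let $\beta>0$. Then $MT_\rho=\rho^\beta M$ for all $\rho\in(0,1]$ if and only if one of the following holds:
\begin{itemize}
\item $\beta=1$ and $M$ is supported on $\cS_1$;
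\item $\beta<1$ and $M=\sum_nc_n(\beta)\gamma^n$, for a consistent sequence of exchangeable probability measures $\gamma^n$ on $\cS_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M^n$ be the part of $M$ of size $n$, seen as an exchangeable measure on $\cS_n$. With $z=1-\rho$, the identity $MT_\rho=\rho^\beta M$ says that
\[
\sum_{j\ge0}\binom{n+j}{n}z^j\,M^{n+j}|_{[n]}=(1-z)^{\beta-n}M^n,\qquad n\ge1 .
\]
This holds for all $z\in[0,1)$ if and only if, for all $n,j\ge1$,
\[
(n+1)\cdots(n+j)\,M^{n+j}|_{[n]}=(n-\beta)\cdots(n+j-1-\beta)\,M^n .
\]
These equations follow by iteration from the case $j=1$, so they are equivalent to
\begin{equation}\label{eq_recursion}
(n+1)M^{n+1}|_{[n]}=(n-\beta)M^n,\qquad n\ge1 .
\end{equation}
Both alternatives in the statement imply~\eqref{eq_recursion}. Conversely, \eqref{eq_recursion} forces $M^1\ne0$, since otherwise $M=0$. The case $n=1$ then gives $\beta\le1$. Taking total masses shows that $M^n$ has mass $c_n(\beta)$. For $\beta<1$, dividing by these masses turns~\eqref{eq_recursion} into consistency.
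\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_class}]
Fix $\theta>0$ and put $\beta:=\theta/\alpha$. Let $\mathcal{M}_\beta$ be the set of entrance laws $(M_s)$ for $Q$ such that
\begin{equation}\label{eq_invariant}
M_sT_\rho=\rho^\beta M_s\qquad\text{for all }s\ge0\text{ and }\rho\in(0,1].
\end{equation}
By Lemma~\ref{lemma_Sibuya}, $\mathcal{M}_\beta$ is empty if $\beta>1$ and equals $\cE_1$ if $\beta=1$. If $\beta<1$, it is identified with $\cE_\infty$ through $M_s=\sum_nc_n(\beta)\gamma^n_s$. We show that the affine map that sends $M$ to
\begin{equation}\label{eq_formula}
\nu=\lim_{t\to\infty}M_tR_{t,0}=\lim_{t\to\infty}\sum_nc_n(\beta)\,\gamma^n_tR_{t,0}
\end{equation}
is a bijection from $\mathcal{M}_\beta$ onto the QSDs of rate $\theta$. Given $u\ge0$, write $\rho_t:=q_{t+u}/q_t$, and recall from~\eqref{eq_ratio} that $\rho_t\to e^{-\alpha u}$.

Let $M\in\mathcal{M}_\beta$, and let $\nu_s=\lim_tM_tR_{t,s}$ be the entrance law for $R$ asymptotic to it. By~\eqref{eq_RT}, \eqref{eq_invariant} and~\eqref{eq_shift},
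\[
\nu_0T_{q_u}=\lim_tM_tT_{\rho_t}R_{t+u,u}=\lim_t\rho_t^\beta M_tR_{t+u,u}=e^{-\theta u}\lim_tM_{t+u}R_{t+u,u}=e^{-\theta u}\nu_u .
\]
Hence $\nu_0P_u=\nu_0T_{q_u}R_{u,0}=e^{-\theta u}\nu_0$, and $\nu_0$ is a QSD of rate $\theta$. The display also shows that $\nu_0$ determines $(\nu_u)_{u\ge0}$, and therefore $M$, by Lemma~\ref{lemma_entrance}. So the map is injective.

Now let $\nu$ be any QSD of rate $\theta$, and define $\nu_s:=e^{\theta s}\nu T_{q_s}$. By~\eqref{eq_PT},
\[
\nu_tR_{t,s}=e^{\theta t}\nu P_{t-s}T_{q_s}=\nu_s .
\]
Since $R_{t,0}$ preserves mass and $\nu_0=\nu$, this is an entrance law for $R$. Let $M$ be the entrance law for $Q$ asymptotic to it, so that $\nu=\lim_tM_tR_{t,0}$. It remains to check~\eqref{eq_invariant}. By definition, $\nu_tT_{\rho_t}=e^{-\theta u}\nu_{t+u}$. Using~\eqref{eq_QT} in the first step, we obtain for $t\ge s$
\begin{align*}
\|M_sT_{\rho_t}-e^{-\theta u}M_s\|&=\|(M_tT_{\rho_t}-e^{-\theta u}M_t)Q_{t,s}\|\\
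&\le\|M_t-\nu_t\|+\|\nu_{t+u}-M_{t+u}\|+\|M_{t+u}-M_t\| .
\end{align*}
The right-hand side tends to $0$ as $t\to\infty$, by Lemma~\ref{lemma_entrance}. As $\rho\mapsto M_sT_\rho$ is continuous, this gives~\eqref{eq_invariant} for $\rho=e^{-\alpha u}$, and $u\ge0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_Yaglom}]
Write $\cS_1=\{\one\}$. By~\eqref{eq_formula}, $\nu=\lim_tR_{t,0}(\one,\cdot)$, and by~\eqref{eq_RQ}, $\nu(\one)=\alpha/p_0>0$. Given $N$, let $N_t$ be binomial with parameters $N$ and $q_t$, and put $\pi_t:=\PP(N_t\ge2\mid N_t\ge1)$. Since $P_t=T_{q_t}R_{t,0}$,
\[
\PP^\mu(\xi_t\in\cdot\mid\xi_t\ne\emptyset)=(1-\pi_t)R_{t,0}(\one,\cdot)+\pi_t\mu_t,
\]
where $\mu_t$ is a probability measure on states of size at least $2$ (the last term is absent if $\pi_t=0$). So the left-hand side converges to $\nu$ if and only if $\pi_t\to0$.

Let $r=1/q_t$, which increases continuously to infinity. For large $r$,
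\[
\frac{N\wedge r}{2r}\le\PP(N_t\ge1\mid N)\le\frac{N\wedge r}{r},\qquad
\frac14\,1_{\{N>r\}}\le\PP(N_t\ge2\mid N)\le\frac{(N\wedge r)^2}{r^2},
\]
where the constant $1/4$ comes from the Poisson approximation and $1-2/e>1/4$. Therefore
\[
\frac{r\,\PP(N>r)}{4\,\EE[N\wedge r]}\le\pi_t\le\frac{2\,\EE[(N\wedge r)^2]}{r\,\EE[N\wedge r]}\le\frac4r\int_0^r\frac{y\,\PP(N>y)}{\EE[N\wedge y]}\,dy .
\]
The integrand is at most $1$, so $\pi_t\to0$ if and only if~\eqref{eq_domain} holds.
\end{proof}

\end{document}
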